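\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gr}{gr}

\title{A Basis for the Cohomology Ring of Weight Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldin presented the rational cohomology ring of a weight variety of $SU(n)$ by generators and relations. We give an explicit basis of this ring over the integers, for every coadjoint orbit and every regular value. The basis is built from products of double Schubert polynomials and is indexed by interlacing trees. The same method gives a basis of algebraic cycles, and a formula without signs for the Betti numbers, in types $B$, $C$ and $G_2$. For every compact semisimple group it gives a formula without signs for the dimension of the cohomology ring.
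\end{abstract}

\section{Introduction}

Let $K$ be a compact connected semisimple Lie group with maximal torus $T$, and let $\mathcal{O}_\lambda$ be the coadjoint orbit through $\lambda\in\mathfrak t^*$. The projection $\phi:\mathcal O_\lambda\to\mathfrak t^*$ is a moment map, and the reduced space
$$M(\lambda,\mu):=\phi^{-1}(\mu)/T$$
at a regular value $\mu$ is called a \emph{weight variety}. For $SU(n)$ its points are the Hermitian matrices with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ and diagonal $(\mu_1,\dots,\mu_n)$, up to conjugation by diagonal unitary matrices. We allow any value of the trace $\sum\lambda_i=\sum\mu_j$.

Goldin \cite{Go} found generators and relations for $H^*(M(\lambda,\mu);\Q)$ when $\mathcal O_\lambda$ is a complete flag variety or a Grassmannian of $SU(n)$. Goldin and Mare \cite{GM} extended this to generic orbits of any $K$. Both papers rest on the kernel theorem of Tolman and Weitsman \cite{TW}, which also has an integral form for quasi-free actions. For polygon spaces, the reductions of $Gr(2,n)$, the integral ring is due to Hausmann and Knutson \cite{HK}; see also \cite{BT}.

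The relations in these presentations are highly dependent, and one cannot read off a basis of the quotient from them. The Betti numbers can be computed by subtracting the contributions of unstable strata \cite{Ki,Re}, but this does not produce a basis either. Our purpose is to construct one.

We begin with $SU(n)$. Let $\Lambda\subset\R$ be the $\Q$-span of the $\lambda_i$. Call $\mu$ \emph{generic} if $\sum c_j\mu_j\notin\Lambda$ whenever the $c_j$ are rational and not all equal. A small change of a regular value does not change the weight variety, so it suffices to treat generic $\mu$.

\begin{definition}
Take a tree on the vertices $1,\dots,n$, with each edge directed from its larger to its smaller endpoint. Attach $n$ \emph{legs}, each pointing into some vertex, with values $\lambda_1,\dots,\lambda_n$. There is a unique way to give values to the edges so that, at each vertex $j$, the sum of the incoming values minus the sum of the outgoing values is $\mu_j$. The result is an \emph{interlacing tree} for $(\lambda,\mu)$ if, at every vertex, the incoming values $a_i$ and the outgoing values $d_i$ can be listed as
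$$a_0>d_1>a_1>\dots>d_m>a_m\qquad(m\ge0).$$
Trees that differ by permuting legs of equal value are identified.
\end{definition}

Let $\Gamma$ be an interlacing tree. Let $p$ be the leg of largest value at the vertex $n$, and put $s=s(\Gamma)=\lambda_p$. If $n\ge2$, let $d$ be the largest value of an edge leaving $n$. Delete this edge, move the leg $p$ to its head, and change the value of $p$ to $d$. Write $\lambda^d$ for the new list of leg values. We obtain two smaller interlacing trees: $\Gamma'$, which contains $n$, and $\Gamma''$. Their vertices and legs keep their labels. Let $J$ be the set of vertices of $\Gamma'$ and $I$ its set of legs, so that $|I|=|J|$.

Assign a variable $x_i$ to each leg and $u_j$ to each vertex. Order the legs so that $\lambda^d$ decreases weakly, with the members of $I$ first among legs of equal value. Put
\begin{equation}\label{eq:D}
D_{I,J}=\frac{\det\Big(\prod_{k\text{ after }i}(x_k-u_j)\Big)_{i\in I,\,j\in J}}{\prod_{j<j'\text{ in }J}(u_{j'}-u_j)} .
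\end{equation}
Up to sign and a permutation of the variables, this is the double Schubert polynomial of a Grassmannian permutation. For $s<t\le\infty$ define recursively
\begin{align*}
P^t_\Gamma&=D_{I,J}\,P^d_{\Gamma'}\,P^\infty_{\Gamma''}\prod_{i\ne p,\ s\le\lambda_i<t}(u_n-x_i),\\
c^t(\Gamma)&=\#\{(i,k)\in I\times I^c:\lambda_i>\lambda^d_k\}+c^d(\Gamma')+c^\infty(\Gamma'')+\#\{i:s<\lambda_i<t\},
\end{align*}
with $P^t=1$ and $c^t=0$ for a tree with one vertex. In a smaller tree the largest vertex plays the role of $n$. Finally let $S_\lambda$ be the group of permutations of the $x_i$ preserving the values $\lambda_i$, and set
$$\partial_\lambda f=\sum_{w\in S_\lambda}w\bigg(\frac{f}{\prod_{i<k,\ \lambda_i=\lambda_k}(x_i-x_k)}\bigg),\qquad B^t_\Gamma=\partial_\lambda P^t_\Gamma .$$
The polynomial $B^t_\Gamma$ is well defined up to sign and has degree $c^t(\Gamma)$. If the $\lambda_i$ are distinct, it is just the product $P^t_\Gamma$.

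As in \cite{Go}, let $\Delta(x,u)=\prod_{i<j}(x_i-u_j)$, let $u_\tau=(u_{\tau(1)},\dots,u_{\tau(n)})$, and let $\partial_v$ be the divided difference operator of $v\in S_n$ in the $x$ variables.

\begin{theorem}\label{th:A}
Let $\mathcal O_\lambda$ be any coadjoint orbit of $SU(n)$ and let $\mu$ be generic. The polynomials $B^\infty_\Gamma$, for $\Gamma$ an interlacing tree for $(\lambda,\mu)$, form a $\Z$-basis of the ring
$$H^*(M(\lambda,\mu);\Z)\cong\frac{\Z[x_1,\dots,x_n,u_1,\dots,u_n]^{S_\lambda}}{\big(\prod(1+x_i)-\prod(1+u_i),\ u_n,\ \partial_v\Delta(x,u_\tau)\big)} .$$
Here $x_i$ and $u_j$ have degree two, and the first relation is imposed in each degree. The pairs $v,\tau$ are those for which $\partial_v\Delta$ is $S_\lambda$-invariant and $\sum_{i>k}\lambda_{v(i)}<\sum_{i>k}\mu_{\tau(i)}$ for some $k$. In particular,
$$\sum_k \operatorname{rank}H^{2k}(M(\lambda,\mu))\,q^k=\sum_\Gamma q^{c^\infty(\Gamma)} .$$
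\end{theorem}

Over $\Q$, a translation of all the variables replaces $u_n$ by $\sum u_j$ and gives the rings of \cite[Theorems 1.1 and 1.2]{Go}. The integral presentation follows by a standard argument, which we include. The new assertion is the basis.

For other groups, trees are replaced by \emph{folded paths}. These are sequences of translations and reflections in $\mathfrak t^*$, specified by linear conditions in Definition \ref{def:path}. The meaning of generic and an integer $e(\pi)$ for each path $\pi$ are given in the same section.

\begin{theorem}\label{th:G}
Let $\mathcal O_\lambda$ be any coadjoint orbit of $K$ and let $\mu$ be generic.
\begin{enumerate}
\item The dimension of $H^*(M(\lambda,\mu);\Q)$ is the number of folded paths.
\item If every simple factor of $K$ has type $A$, $B$, $C$ or $G_2$, then $M(\lambda,\mu)$ is a disjoint union of irreducible locally closed subvarieties $M_\pi$ of complex dimension $e(\pi)$, one for each folded path. The classes of their closures form a basis of $H_*(M(\lambda,\mu);\Q)$. Thus the Poincar\'e polynomial is $\sum_\pi q^{e(\pi)}$.
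\end{enumerate}
\end{theorem}

In types $D$, $E$ and $F$ we obtain the dimension only; we do not construct a basis. Theorem \ref{th:A} and the Gelfand--MacPherson correspondence (see \cite[Section 1]{Go}) give the following.

\begin{corollary}
Let $\mathcal M$ be the moduli space of $n$ points in $\C P^{k-1}$ with generic positive weights $\mu_j$, where $\sum\mu_j=k$. The $B^\infty_\Gamma$, for interlacing trees with $k$ legs of value $1$ and $n-k$ legs of value $0$, form a basis of $H^*(\mathcal M;\Z)$.
\end{corollary}

The idea of the proof is to lower one eigenvalue and the diagonal entry $\mu_n$ at the same speed. On a suitable stratum of the flag variety, points can then lose stability but never gain it, so that no contribution is subtracted. The points lost at a wall fibre over two smaller weight varieties.

The description of a wall crossing comes from the variation of quotients \cite{Th}, and following rays into successive walls is a device of Guillemin and Kalkman \cite{GK}. Our paths are related to the positively folded paths of \cite{GL,KM}, and the interlacing condition is that of Gelfand and Tsetlin. Cells and cohomology bases indexed by forests occur for noncommutative Hilbert schemes in \cite{ER,Fr}.

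\section{Filtrations and the Equivariant Cohomology of $\mathcal O_\lambda$}

Until Section \ref{se:G} the group is $SU(n)$, and cohomology has integer coefficients.

\subsection{Semistable Filtrations}

Let $V=\C^n$, let $V_J$ be the span of the $e_j$ with $j\in J$, and let $\mu(J)=\sum_{j\in J}\mu_j$. A Hermitian matrix defines a decreasing filtration $F$ of $V$, in which $F^a$ is the sum of the eigenspaces with eigenvalue at least $a$. The \emph{spectrum} of a filtration is the multiset containing $a$ with multiplicity $\dim\gr^aF$, where $\gr^aF=F^a/F^{>a}$. In this way $\mathcal O_\lambda$ becomes the variety $X_\lambda$ of filtrations with spectrum $\lambda$. The torus $\T=(\C^*)^n/\C^*$ acts on it.

Subspaces and quotients inherit filtrations. Let $\deg_FE$ be the sum of the spectrum of a subspace $E$, and put
$$\delta(J)=\deg_FV_J-\mu(J).$$
The filtration is \emph{semistable} if $\delta(J)\le0$ for all $J$. This is the Hilbert--Mumford criterion, and $M(\lambda,\mu)=X_\lambda^{ss}/\T$ by \cite{Ki}. For generic $\mu$, $\delta(J)\neq0$ whenever $J$ is proper and nonempty. A filtration fixed by a nontrivial element of $\T$ splits along some $V_J\oplus V_{J^c}$, so that $\delta(J)+\delta(J^c)=0$. Hence $\T$ acts freely on $X_\lambda^{ss}$, and the quotient is smooth and projective.

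\begin{lemma}\label{le:split}
Let $\mu$ be arbitrary and suppose $\delta(J)=0$. Then $F$ is semistable if and only if the filtrations of $V_J$ and $V/V_J$ are semistable for $\mu|_J$ and $\mu|_{J^c}$.
\end{lemma}

\begin{proof}
The two conditions say that $\delta(L)\le0$ for $L\subset J$ and for $L\supset J$. For any $L$, comparing the dimensions of the intersections with each $F^a$ gives $\delta(L)+\delta(J)\le\delta(L\cap J)+\delta(L\cup J)$.
\end{proof}

\subsection{Schubert Classes}

Let the $x_i$ with $\lambda_i=a$ be the Chern roots of $\gr^aF$, and let $u_j=c_1(\C e_j)$. Call an integer polynomial \emph{admissible} if it is $S_\lambda$-invariant and is unchanged when the same constant is added to all the $x_i$ and $u_j$. The $B^t_\Gamma$ are admissible. After tensoring with $(\C e_j)^{-1}$ all these bundles are $\T$-equivariant. An admissible polynomial therefore defines a class in $H^*_\T(X_\lambda)$, independent of $j$, and so a class on $M(\lambda,\mu)$.

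Let $I,J$ be sets of the same size, and let $\lambda'=(\lambda_i)_{i\in I}$ and $\lambda''=(\lambda_i)_{i\notin I}$. The set
$$\Omega=\Omega(J,\lambda')=\{F\in X_\lambda: V_J\text{ has spectrum }\lambda'\}$$
is an orbit of the stabilizer of $V_J$ in $GL(V)$. The function $\deg_FV_J$ is strictly larger on $\overline\Omega\setminus\Omega$ than on $\Omega$.

Define $D_{I,J}$ by \eqref{eq:D}, now ordering the legs by $\lambda$. It is symmetric in two consecutive variables that are both outside $I$. A row operation shows the same when both are in $I$. So it is invariant under $S_{\lambda'}\times S_{\lambda''}$.

\begin{lemma}\label{le:class}
Let $g'(x_I,u_J)$ and $g''(x_{I^c},u_{J^c})$ be admissible for $\lambda'$ and $\lambda''$. On the complement of $\overline\Omega\setminus\Omega$, the class of
\begin{equation}\label{eq:shuffle}
\sum_{w\in S_\lambda/(S_{\lambda'}\times S_{\lambda''})}w\bigg(\frac{D_{I,J}\,g'g''}{\prod_{i\in I,\ k\notin I,\ \lambda_i=\lambda_k}(x_k-x_i)}\bigg)
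\end{equation}
is, up to sign, the Gysin image from $\Omega$ of $g'g''$. Here $g'$ is evaluated on the filtration of $V_J$ and $g''$ on that of $V/V_J$.
\end{lemma}

\begin{proof}
Let $\widehat X\to X_\lambda$ parametrize a subspace of each $\gr^aF$, of dimension the multiplicity of $a$ in $\lambda'$. Take the $x_i$ with $i\in I$ as the Chern roots of these subspaces. The subspaces $\gr^aV_J$ give a section over $\Omega$. Its image $\widehat\Omega$ is closed in the preimage of $\Omega$.

The preimage of $\widehat\Omega$ in the complete flag variety consists of the flags whose intersections with $V_J$ jump at the positions of $I$. By the Kempf--Laksov formula \cite{KL}, the class of its closure is $\pm D_{I,J}$. Now \eqref{eq:shuffle} is the usual formula for the pushforward of $D_{I,J}g'g''$ along $\widehat X\to X_\lambda$, and the projection formula completes the proof.
\end{proof}

\begin{lemma}\label{le:gysin}
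Let a smooth variety $Y$ be a disjoint union of smooth subvarieties $Y_1,\dots,Y_m$, with each $U_k=Y_1\cup\dots\cup Y_k$ open. Suppose each $H^*(Y_k)$ has a basis of even degree classes $b$. If $\tilde b\in H^*(Y)$ restricts on $U_k$ to the Gysin image of $\pm b$, then the classes $\tilde b$ together form a basis of $H^*(Y)$.
\end{lemma}

\begin{proof}
By induction $U_{k-1}$ has no odd cohomology. The Gysin sequence of $Y_k\subset U_k$ thus breaks into short exact sequences.
\end{proof}

\section{Lowering an Eigenvalue}

Let $z_n$ be the last coordinate on $V$ and let $H=\ker z_n$. The \emph{level} of a subspace $E\not\subset H$ is
$$\ell_F(E)=\max\{a:F^a\cap E\not\subset H\}.$$
The spectrum of $E$ is that of $E\cap H$ together with $\ell_F(E)$. We write $X_\lambda(s)$, $X_\lambda(\le s)$ and $X_\lambda(<t)$ for the loci defined by these conditions on $\ell_F(V)$, and use the same notation in $M=M(\lambda,\mu)$. The locus $X_\lambda(\le s)$ is the zero set of the section $z_n|_{F^{>s}}$ of $\mathrm{Hom}(F^{>s},V/H)$.

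\begin{lemma}\label{le:transverse}
If $n\in J$, the restriction of this section to $\Omega(J,\lambda')$ is transverse to zero. This includes the case $\Omega=X_\lambda$.
\end{lemma}

\begin{proof}
The bundle is generated by $V^*$, so a general functional gives a transverse section. The stabilizer of $V_J$ preserves $\Omega$, and the orbit of $z_n$ under it is open in $V^*$.
\end{proof}

It follows that for $s<t$ the varieties $M(\le s)\subset M(<t)$ are smooth, and that the class of the first in the second is
\begin{equation}\label{eq:level}
\prod_{s<\lambda_i<t}(u_n-x_i).
\end{equation}

Fix an eigenvalue $s$ and suppose $n\ge2$. For $F\in X_\lambda(s)$ and $t\le s$, define
$$F_t^a=\begin{cases}F^a&a\le t,\\F^a\cap H&a>t,\end{cases}\qquad\qquad\mu^t=\mu-(s-t)e_n .$$
Then $F_t$ and $F$ agree on $H$, and $\ell_{F_t}(E)=\min(t,\ell_F(E))$. So the spectrum $\lambda^t$ of $F_t$ is obtained from $\lambda$ by replacing one $s$ by $t$. The function $\delta$ of $(F_t,\mu^t)$ is
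\begin{equation}\label{eq:delta}
\delta_t(J)=\begin{cases}\delta(J)&n\notin J,\\ \delta(J)+s-\max(t,\ell_F(V_J))&n\in J.\end{cases}
\end{equation}
It can only increase as $t$ decreases. The sets
$$U_t=\{F\in X_\lambda(s):F_t\text{ is semistable for }\mu^t\}/\T$$
are therefore open in $M(s)=U_s$ and shrink as $t$ decreases.

A \emph{cut} is a pair $(J,\lambda')$, where $J$ is a proper subset containing $n$ and $\lambda'$ is a submultiset of $\lambda\setminus\{s\}$ of size $|J|$, such that
$$d:=s+\textstyle\sum\lambda'-\mu(J)<s .$$
By genericity $d\notin\Lambda$, and $d$ determines $J$. Put $\lambda''=\lambda^d\setminus\lambda'$, $\mu'=\mu^d|_J$ and $\mu''=\mu|_{J^c}$.

Both $(\lambda',\mu')$ and $(\lambda'',\mu'')$ are generic. For the first, subtract a constant from the coefficients of a relation to make $c_n=0$; it is then a relation for $\mu$. For the second, note that the span of $\lambda''$ lies in $\Lambda+\Q\mu(J^c)$ and that $n\notin J^c$.

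By an \emph{affine bundle} we mean a torsor under a vector bundle.

\begin{proposition}\label{pr:cut}
The variety $M(s)$ is the disjoint union, over all cuts, of
$$Y(J,\lambda')=\{[F]\in U_d:F_d\in\Omega(J,\lambda')\subset X_{\lambda^d}\}.$$
Each $Y(J,\lambda')$ is closed in $U_d$, and $U_t$ is the union of those with $d\le t$. The filtrations induced by $F_d$ on $V_J$ and $V/V_J$ define a map
$$Y(J,\lambda')\longrightarrow M(\lambda',\mu')(<d)\times M(\lambda'',\mu''),$$
which is a composite of two affine bundles.
\end{proposition}

\begin{proof}
Let $F$ be semistable. For very negative $t$, \eqref{eq:delta} gives
$$\delta_t(\{n\})=s-\mu_n=-\delta(\{1,\dots,n-1\})>0 .$$
So there is a least $d\le s$ with $F_d$ semistable, and there is a $J$ with $\delta_d(J)=0$ and $\delta_t(J)>0$ for $t<d$. By \eqref{eq:delta}, $J$ is proper, $n\in J$ and $\ell_F(V_J)<d$. Thus $F$ and $F_d$ induce the same filtration on $V_J$. Let $\lambda'$ be its spectrum. The equation $\delta_d(J)=0$ reads $d=s+\sum\lambda'-\mu(J)$. Hence $d\notin\Lambda$, the pair $(J,\lambda')$ is a cut, and $[F]\in Y(J,\lambda')$.

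Conversely let $[F]\in Y(J,\lambda')$. The number $\min(d,\ell_F(V_J))$ belongs to $\lambda'$, so $\ell_F(V_J)<d$. Then $\delta_t(J)>0$ for $t<d$, and $d$ is the least value with $F_d$ semistable. So $F$ determines its cut. This proves the decomposition and the description of $U_t$. The points of $\overline\Omega\setminus\Omega$ are unstable for $\mu^d$, so $Y(J,\lambda')$ is closed in $U_d$.

The first affine bundle is the map $X_\lambda(s)\to X_{\lambda^d}(d)$, $F\mapsto F_d$. Indeed, the preimages of $G$ are given by $F^a=G^a+\C v$ for $a\le s$ and $F^a=G^a$ for $a>s$. Here $v\in G^d$ satisfies $z_n(v)=1$ and is taken modulo $G^s$.

For the second, identify $V/V_J$ with $V_{J^c}\subset H$. The filtrations $G$ inducing given filtrations $G'$ on $V_J$ and $G''$ on $V/V_J$ are
$$G^a=G'^a+\{y+g(y):y\in G''^a\},$$
where $g:V_{J^c}\to V_J$ is linear and is taken modulo filtration preserving maps. If $G\in\Omega(J,\lambda')$ has level $d$, then $G'$ has level less than $d$, because $d\notin\lambda'$. Assume this of $G'$, so that $G'^d\subset H$. Then $g\mapsto z_ng|_{G''^d}$ kills the filtration preserving maps, and it is onto $(G''^d)^*$ since $n\in J$. The level of $G$ is $d$ exactly when $z_ng$ vanishes on $G''^{>d}$ and induces an isomorphism of lines $\psi:\gr^dG''\to V/H$. Therefore $\Omega(J,\lambda')\cap X_{\lambda^d}(d)$ is an affine bundle over the variety of triples $(G',G'',\psi)$.

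By Lemma \ref{le:split}, $G$ is semistable if and only if $G'$ and $G''$ are. The subgroup $\C^*\subset\T$ scaling $V_{J^c}$ fixes $G'$ and $G''$ and acts simply transitively on the choices of $\psi$. The group $\T/\C^*$ is the product of the tori of the two smaller problems. Both affine bundles are equivariant, so they descend to the free quotients by $\T$.
\end{proof}

\section{Proof of Theorem \ref{th:A}}

We prove by induction on $n$ that, for every $t\le\infty$,
\begin{equation}\label{eq:claim}
\{B^t_\Gamma:s(\Gamma)<t\}\text{ is a basis of }H^*(M(\lambda,\mu)(<t)).
\end{equation}
For $n=1$ there is one tree, and $M$ is a point of level $\lambda_1$.

Let $n\ge2$ and fix $s$. The operation $\Gamma\mapsto(\Gamma',\Gamma'')$ of the introduction is a bijection from the interlacing trees with $s(\Gamma)=s$ to the following data:
\begin{itemize}
\item a cut $(J,\lambda')$,
\item an interlacing tree $\Gamma'$ for $(\lambda',\mu')$ with $s(\Gamma')<d$,
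\item an interlacing tree $\Gamma''$ for $(\lambda'',\mu'')$.
\end{itemize}
Indeed, summing the vertex equations over $J$ shows that the deleted edge has the value $d$ of the cut. For the inverse, turn the unique leg of value $d$ in $\Gamma''$ into an edge from $n$, and add a leg of value $s$ at $n$. The only new interlacing condition is $s>d>s(\Gamma')$.

For such a tree put
$$R_\Gamma=\partial_{\lambda^d}\big(D_{I,J}P^d_{\Gamma'}P^\infty_{\Gamma''}\big).$$
Sum first over $S_{\lambda'}\times S_{\lambda''}$. This shows that $\pm R_\Gamma$ is the polynomial \eqref{eq:shuffle} for $\lambda^d$, with $g'=B^d_{\Gamma'}$ and $g''=B^\infty_{\Gamma''}$.

The map $f:X_\lambda(s)\to X_{\lambda^d}$, $F\mapsto F_d$, is a submersion onto $X_{\lambda^d}(d)$. By Lemma \ref{le:transverse} it is transverse to $\Omega(J,\lambda')$. So by Lemma \ref{le:class}, $f^*R_\Gamma$ restricts on $U_d$ to the Gysin image of $\pm B^d_{\Gamma'}B^\infty_{\Gamma''}$ from $Y(J,\lambda')$. These products form a basis of $H^*(Y(J,\lambda'))$, by Proposition \ref{pr:cut}, the inductive hypothesis and the K\"unneth formula. Order the cuts by increasing $d$. Lemma \ref{le:gysin} now shows that the classes $f^*R_\Gamma$ with $s(\Gamma)=s$ form a basis of $H^*(M(s))$.

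Next we extend these classes to $X_\lambda$. The group $S_{\lambda^d}$ is the stabilizer of $p$ in $S_\lambda$. Consider the admissible polynomial
$$\widetilde R_\Gamma=\sum_{w\in S_\lambda/S_{\lambda^d}}w\bigg(R_\Gamma\prod_{i\ne p,\ \lambda_i=s}\frac{u_n-x_i}{x_p-x_i}\bigg).$$
It agrees with $R_\Gamma$ after the substitution $x_p=u_n$, since every nontrivial coset contributes a factor $u_n-x_p$. On $X_\lambda(s)$ we have $\gr^aF_d\cong\gr^aF$ for $a\ne s,d$, and
$$\gr^dF_d\cong V/H,\qquad \gr^sF_d\cong\ker(\gr^sF\twoheadrightarrow V/H).$$
Thus we may take $x_p=u_n$ there, and $\widetilde R_\Gamma$ restricts to $f^*R_\Gamma$.

Summing first over $S_{\lambda^d}$ in the definition of $B^t_\Gamma$ gives
$$B^t_\Gamma=\pm\widetilde R_\Gamma\prod_{s<\lambda_i<t}(u_n-x_i).$$
By \eqref{eq:level} this is the Gysin image of $\pm\widetilde R_\Gamma$ under $M(\le s)\subset M(<t)$. Apply Lemma \ref{le:gysin} to the strata $M(s)$ of $M(<t)$, ordered by decreasing $s$. This proves \eqref{eq:claim}, and the case $t=\infty$ is the required basis.

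It remains to check the presentation, for which we argue as Ellingsrud and Str\o mme do in \cite{ES}. An affine bundle over an affine space is trivial by the Quillen--Suslin theorem. So Proposition \ref{pr:cut} inductively filters each $M(<t)$ by closed subsets whose differences are affine spaces. Hence $H^*(M)$ equals the Chow ring $A^*(M)$ \cite[Example 19.1.11]{Fu}. By \cite{EG}, $A^*(M)=A^*_\T(X_\lambda^{ss})$ is the quotient of
$$A^*_\T(X_\lambda)=\Z[x,u]^{S_\lambda}\big/\big(\textstyle\prod(1+x_i)-\prod(1+u_i),\ u_n\big)$$
by the classes supported on the closed sets $\{\delta(J)>0\}$.

For $J=\tau\{1,\dots,k\}$, such a set is a union of Schubert cells for the coordinate flag ordered by $\tau$. Its equivariant Chow group is generated over $\Z[u]$ by the closures of these cells. Their classes are the $S_\lambda$-invariant polynomials $\pm\partial_v\Delta(x,u_\tau)$ \cite[Section 2]{Go}. On the cell indexed by $v$ we have $\deg_FV_J=\sum_{i\le k}\lambda_{v(i)}$. So $\delta(J)>0$ there exactly when $\sum_{i>k}\lambda_{v(i)}<\sum_{i>k}\mu_{\tau(i)}$. \qed

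\section{Proof of Theorem \ref{th:G}}\label{se:G}

\subsection{Folded Paths}

Let $\Phi\subset\mathfrak t^*$ be the root system of $K$ and $r$ its rank. Fix an invariant inner product that is rational on $\Phi$. A \emph{subsystem} $\Psi$ is the intersection of $\Phi$ with a linear subspace. Its Weyl group is $W_\Psi$, and its \emph{rays} are the $W_\Psi$-conjugates of its fundamental weights.

For each nonempty $\Psi$ fix a nonzero $\xi_\Psi\in\Q\Psi$. Any choice will do for part (1). For part (2), let $\xi_\Psi$ be the highest weight of the standard representation of one simple factor $SL_k$, $Sp_{2k}$, $SO_{2k+1}$ or $G_2$. For $G_2$ we mean the representation of dimension seven.

A \emph{state} is a quadruple $(\Psi,\xi,\nu,\mu)$ with $\xi\in\Q\Phi$ and $\nu-\mu\in\R\Psi$. The vector $\nu$ is taken modulo the stabilizer of $\xi$ in $W_\Psi$. Let $\Lambda$ be the $\Q$-span of the numbers $\ip\nu\alpha$ for $\alpha\in\Psi$. The state is \emph{generic} if $\ip\mu\gamma\notin\Lambda$ for every nonzero $\gamma\in\Q\Psi$. We call $\mu$ generic if the \emph{initial state} $(\Phi,0,\lambda,\mu)$ is.

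\begin{definition}\label{def:path}
A \emph{step} from a state with $\Psi\neq\emptyset$ is made as follows. If $\xi\perp\Psi$, first replace $\xi$ by $\xi_\Psi$, and choose one of the classes into which the class of $\nu$ then divides. Next choose a number $\theta>0$, a ray $\eta$ of $\Psi$, and a new state
$$(\Psi\cap\eta^\perp,\ \xi,\ \nu',\ \mu+\theta\xi)$$
such that
\begin{enumerate}
\item[(a)] $\nu'\in W_\Psi(\nu+\theta\xi)$ and $\ip{\nu'}\eta=\ip{\mu+\theta\xi}\eta$;
\item[(b)] $\nu'=s_\alpha(\nu+\theta\xi)$ for some representative $\nu$ and some $\alpha\in\Psi$ with $\ip\alpha\eta>0$, $\ip\alpha\xi<0$ and $\ip\alpha{\nu'}<0$.
\end{enumerate}
A \emph{folded path} $\pi$ is a sequence of $r$ steps from the initial state. We let $e(\pi)$ be the sum over its steps of
\begin{align*}
e={}&\#\{\beta\in\Psi:\ip\beta\nu<0<\ip\beta{\nu+\theta\xi}\}+\#\{\beta\in\Psi:\ip\beta{\nu'}<0<\ip\beta\eta\}\\
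&-\#\{\zeta\in W_\Psi\xi:\ip\zeta\eta>\ip\xi\eta,\ \ip\zeta{\nu'}\le\ip{s_\alpha\xi}{\nu'}\}.
\end{align*}
\end{definition}

A choice required to satisfy only (a) is a \emph{weak step}. Suppose the state is generic and write $\nu'=w(\nu+\theta\xi)$. Then (a) reads
\begin{equation}\label{eq:theta}
\theta\,\ip{w\xi-\xi}\eta=\ip{\mu-w\nu}\eta ,
\end{equation}
and the right side is not in $\Lambda$. So $\ip{w\xi-\xi}\eta\ne0$, and there are finitely many weak steps. Also $\theta\notin\Lambda$, and $\theta$ determines $\eta$ up to sign. The new state is generic, because its $\Lambda$ lies in $\Lambda+\Q\ip\mu\eta$ and its roots are orthogonal to $\eta$. Finally, a root of $\Psi$ orthogonal to $\nu+\theta\xi$ is orthogonal to $\xi$. Hence $\xi':=w\xi$ depends only on $\nu'$, and $\xi'\ne\xi$.

\subsection{The Stratification}

Let $\T$ be the complexification of $T$. Fix a generic state, and work in the reductive group with maximal torus $\T$ and roots $\Psi$. Let $P_\nu=L_\nu U_\nu$ be the parabolic subgroup with roots $\ip\alpha\nu\ge0$, where $L_\nu$ is the Levi factor. Let $X_\nu$ be the corresponding flag variety, and identify its fixed points with $W_\Psi\nu$. The \emph{orbit of the state} is $O=P_\xi\cdot\nu\subset X_\nu$. If $\xi\perp\Psi$ then $O=X_\nu$, and the first choice in a step divides it into $P_{\xi_\Psi}$-orbits. So we assume $\xi\not\perp\Psi$.

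We recall some standard facts \cite{At,Ki}. The moment image of $\overline{\T F}$ is a polytope $\Pi(F)$, and $F$ is semistable when $\mu\in\Pi(F)$. For the initial state, $M=X_\lambda^{ss}/\T$ and the stabilizers are finite. If $F\in U_\eta z$ with $z\in L_\eta\nu'$, then the minimum of $\eta$ on $\Pi(F)$ is
$$\ip F\eta:=\ip{\nu'}\eta ,$$
and it is attained on the face $\Pi(z)$. This minimum is strictly larger on the boundary of $P_\eta\nu'$. It is linear in $\eta$ on each Weyl chamber. Thus $F$ is semistable exactly when $\ip F\eta\le\ip\mu\eta$ for every ray $\eta$.

For $F=p\nu$ with $p\in P_\xi$, and for $\theta\ge0$, put
$$F_\theta=p(\nu+\theta\xi)\in O_\theta:=P_\xi\cdot(\nu+\theta\xi).$$
This is well defined since $P_\xi\cap P_\nu\subset P_{\nu+\theta\xi}$. We test the semistability of $F_\theta$ at $\mu+\theta\xi$.

\begin{lemma}\label{le:mono}
The function $\delta_\theta(\eta)=\ip{F_\theta}\eta-\ip{\mu+\theta\xi}\eta$ is continuous and nondecreasing in $\theta$. It is piecewise of the form $\ip{w(\nu+\theta\xi)-\mu-\theta\xi}\eta$ with $w\in W_\Psi$.
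\end{lemma}

\begin{proof}
Take a closed interval on which $\nu+\theta\xi$ stays in one closed chamber, and let $B$ be the Borel subgroup of that chamber. Choose $w$ with $p\in P_\eta wB$. Then $F_\theta\in P_\eta w(\nu+\theta\xi)$, which gives the formula, with slope $\ip{w\xi-\xi}\eta$. Since $p$ fixes $\xi\in X_\xi$, there is a point $y\in wB\xi\cap P_\eta\xi$. The closure of $\T y$ contains $w\xi$, so $\ip{w\xi}\eta\ge\ip y\eta=\ip\xi\eta$.
\end{proof}

For a weak step let $O'=(L_\eta\cap P_\xi)\nu'$ be the orbit of the new state, and put
$$Y=\{F\in O:F_\theta\in U_\eta\cdot O'^{ss}\},\qquad R=U_\eta\xi\cap U_{\nu'}\xi'\subset X_\xi .$$

\begin{proposition}\label{pr:step}
The sets $Y$ partition $O^{ss}$, and they can be ordered so that every initial union is open. The map $Y\to O'^{ss}$ is a composite of two Zariski locally trivial fibrations without monodromy. The first fibre is an affine space of dimension $\#\{\beta\in\Psi:\ip\beta\nu<0<\ip\beta{\nu+\theta\xi}\}$. The second fibre $N$, which may be empty, satisfies
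\begin{equation}\label{eq:NR}
N\times(U_\eta\cap P_{\nu'})\cong R\times(U_\eta\cap P_\xi).
\end{equation}
\end{proposition}

\begin{proof}
For large $\theta$ the group $U_\xi$ fixes $\nu+\theta\xi$. Then $\Pi(F_\theta)$ lies in the hyperplane through $\nu+\theta\xi$ orthogonal to $\xi$. By genericity $\ip{\nu-\mu}\xi\ne0$, so $F_\theta$ is unstable. Thus for $F\in O^{ss}$ there is a last $\theta$ with $F_\theta$ semistable, and a ray $\eta$ with $\delta_\theta(\eta)=0$. By \eqref{eq:theta}, $\theta>0$. The point $\mu+\theta\xi$ lies on the face of $\Pi(F_\theta)$ where $\eta$ is least, so $F$ lies in some $Y$.

Conversely, if $F\in Y$ then $F_\theta$ is semistable, and so is $F$ by Lemma \ref{le:mono}. By \eqref{eq:theta} no linear piece of $\delta(\eta)$ is identically zero. So $\delta(\eta)$ is positive after $\theta$, and $\theta$ is the last semistable time. The same cannot hold for $-\eta$, since $\delta(\eta)+\delta(-\eta)\le0$ at all times. Hence $F$ determines the weak step.

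Order the sets first by decreasing $\theta$, noting that semistability of $F_\theta$ is an open condition. For fixed $\theta$, each orbit $P_\eta\nu'$ that occurs is closed in the semistable locus. Within it, order the orbits $O'$ by decreasing dimension. Every initial union is then open.

The two fibrations are restrictions of $O\to O_\theta$ and $O_\theta\cap U_\eta O'\to O'$. These are equivariant for $P_\xi$ and $L_\eta\cap P_\xi$ respectively. Each base is a parabolic orbit in a flag variety. Such an orbit is simply connected, and the orbit map has a section over its open Schubert cell. This gives local triviality and the absence of monodromy. The first fibre is the orbit of $\nu$ under $U_\xi\cap P_{\nu+\theta\xi}$, an affine space of the stated dimension.

The second fibre is $N=O_\theta\cap U_\eta\nu'$. For $u\in U_\eta$,
$$u\nu'\in O_\theta\iff u^{-1}\xi\in P_{\nu'}\xi'=U_{\nu'}\xi',$$
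where the equality holds because $L_{\nu'}$ fixes $\xi'$. The orbit maps of $U_\eta$ at fixed points are trivial bundles. So both sides of \eqref{eq:NR} are isomorphic to the variety of such $u$.
\end{proof}

After $r$ weak steps we have $\Psi=\emptyset$ and $\nu=\mu$, and the orbit is one semistable point. Iterating the proposition therefore partitions $X_\lambda^{ss}$ into $\T$-invariant strata $S_\pi$, indexed by sequences of $r$ weak steps. They can again be ordered with open initial unions.

\subsection{The Dimension of the Cohomology}

The variety $R$ has no fixed point, since $\xi'\ne\xi$. The one-dimensional $\T$-orbits in $U_\eta\xi$ are the curves joining $\xi$ to $s_\alpha\xi$, for $\ip\alpha\xi<0<\ip\alpha\eta$. Such an orbit lies in $U_{\nu'}\xi'$ exactly when $\xi'=s_\alpha\xi$ and $\ip\alpha{\nu'}<0$. So $R$ contains one such orbit if (b) holds, and none otherwise.

Let $E$ denote the virtual Poincar\'e polynomial, with $E(\C)=q$. It is additive, and multiplicative in Zariski locally trivial fibrations. If all $\T$-orbits in a variety have dimension $k$, then stratifying by stabilizers shows that its $E$ is divisible by $(q-1)^k$. In the same way $E(X_\lambda^{ss})=(q-1)^rE(M)$. It follows that the value of $E(R)/(q-1)$ at $q=1$ is $1$ if (b) holds and $0$ otherwise.

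By Proposition \ref{pr:step}, $E(S_\pi)$ is a power of $q$ times the product of the $r$ polynomials $E(R)$. Sum over $\pi$, divide by $(q-1)^r$ and put $q=1$. We find that $\chi(M)$ is the number of folded paths. By Kirwan's surjectivity theorem \cite{Ki}, $M$ has no odd rational cohomology. This proves part (1).

\subsection{Types $A$, $B$, $C$ and $G_2$}

For our choice of $\xi_\Psi$, the variety $X_\xi$ is one of the following:
\begin{itemize}
\item a projective space, with coordinates $z_\zeta$ indexed by $\zeta\in W_\Psi\xi$;
\item an odd-dimensional quadric $z_0^2=\sum z_\zeta z_{-\zeta}$, with one more coordinate $z_0$ of weight zero.
\end{itemize}
This remains true when $\xi$ is inherited by a smaller subsystem. Indeed, the new $X_\xi$ is a component of the fixed set of a subtorus in the old one.

For a nonempty $\Sigma\subset W_\Psi\xi$, let $Z_\Sigma\subset X_\xi$ be the set where $z_\zeta=0$ for all $\zeta\in W_\Psi\xi\setminus\Sigma$. It is a linear space, or a possibly trivial cone over a smooth quadric of odd dimension. Thus it is irreducible, and the finite map $Z_\Sigma\to\C P^{|\Sigma|-1}$ given by the $z_\zeta$ is an isomorphism on rational cohomology.

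The orbit $U_\eta\xi$ is the set of points flowing to $\xi$ under $\eta$. It is the locus $z_\xi\ne0$ in $Z_\Sigma$, for $\Sigma=\{\xi\}\cup\{\zeta:\ip\zeta\eta>\ip\xi\eta\}$. No condition on $z_0$ is needed: if $\ip\xi\eta\ge0$, then $\Sigma$ contains no opposite pair and $z_0$ already vanishes. The orbit $U_{\nu'}\xi'$ has the same description. So if $R$ is nonempty, it is the locus $z_\xi z_{\xi'}\ne0$ in $Z_\Sigma$, where now
$$\Sigma=\{\xi,\xi'\}\cup\{\zeta:\ip\zeta\eta>\ip\xi\eta,\ \ip\zeta{\nu'}>\ip{\xi'}{\nu'}\}.$$
In that case $R$ contains the open orbit of the curve $Z_{\{\xi,\xi'\}}$. Hence $R\ne\emptyset$ exactly when (b) holds, and the nonempty $S_\pi$ are indexed by the folded paths.

Compare $Z_\Sigma$, $Z_{\Sigma\setminus\{\xi\}}$, $Z_{\Sigma\setminus\{\xi'\}}$ and $Z_{\Sigma\setminus\{\xi,\xi'\}}$ with the corresponding projective spaces. This shows that $R$ has the rational cohomology with compact supports of $\C^*\times\C^{|\Sigma|-2}$. By \eqref{eq:NR}, $N$ is irreducible and $H^j_c(N;\Q)=0$ for $j<2\dim N-1$. Moreover
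$$\dim N=|\Sigma|-1+\dim U_\eta\nu'-\dim U_\eta\xi .$$
The dimensions of the two fibres in Proposition \ref{pr:step} therefore add up to $e+1$. By induction and the Leray spectral sequence, $S_\pi$ is irreducible of dimension $e(\pi)+r$, and
$$H^j_c(S_\pi;\Q)=0\quad\text{for }j<2e(\pi)+r.$$

Put $M_\pi=S_\pi/\T$. Since $\T$ is connected and has finite stabilizers, there is a spectral sequence
$$H^i_c(M_\pi;\Q)\otimes H^j_c(\T;\Q)\Longrightarrow H^{i+j}_c(S_\pi;\Q).$$
Let $i$ be least with $H^i_c(M_\pi;\Q)\ne0$. The corner term $(i,r)$ survives, so $i\ge2e(\pi)=2\dim M_\pi$. Thus the rational Borel--Moore homology of $M_\pi$ is spanned by its fundamental class. These classes have even degree, so the long exact sequences of the stratification break into short ones. The closures of the $M_\pi$ therefore give a basis of $H_*(M;\Q)$. \qed

\begin{remark}
In type $D$ the standard representation gives an even-dimensional quadric. When $\xi'=-\xi$, the variety $R$ can be nonempty although (b) fails. The corresponding strata have Euler characteristic zero. They do not affect part (1), but the proof of part (2) does not apply to them.
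\end{remark}

\section{Examples}

In each example $\mu$ is a small generic perturbation of the stated value.

\subsection{A Generic Coadjoint Orbit of $SU(4)$}

Take $\lambda=(8,5,-1,-12)$ and $\mu=0$, which lies in the chamber studied in \cite[Section 5.1]{Go}. Put $a=u_4-x_1$ and $b=x_4-u_4$. The table lists the first cuts that extend to interlacing trees, with $j=1,2,3$. The polynomials are given up to sign and modulo $\sum x_i-\sum u_i$.
$$
\begin{array}{c|c|c|c|l}
s&J&\lambda'&d&B^\infty_\Gamma\\ \hline
8&\{4\}&(-12)&-4&1,\quad x_1-u_3\\
8&\{4\}&(-1)&7&b,\quad b(u_3-x_1)\\
5&\{4\}&(-12)&-7&a,\quad a(x_2-u_3)\\
5&\{4\}&(-1)&4&ab,\quad ab(u_3-x_1)\\
8&\{j\}^c&(5,-1,-12)&0&u_j-x_2\\
5&\{j\}^c&(8,-1,-12)&0&a(u_j-x_1)
\end{array}
$$
These fourteen classes are a $\Z$-basis. Their degrees give $1+6q+6q^2+q^3$, the polynomial found in \cite{Go} by a computation with the relations.

\subsection{The Grassmannian $Gr(2,5)$}

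Take $\lambda=(1,1,0,0,0)$ and $\mu_j=\frac25$. The cut at the vertex $5$ is forced, and it leaves the spectrum $(1,\frac35,0,0)$ on four vertices. At the vertex $4$, the cut $J=\{4\}$, $\lambda'=(0)$ contributes $1+q$ when $s=1$ and $q+q^2$ when $s=\frac35$. The three cuts $J=\{j,4\}$, $\lambda'=(\frac35,0)$ with $s=1$ contribute $q$ each. The total is $1+5q+q^2$, as expected for the del Pezzo surface of degree five.

\subsection{A Generic Coadjoint Orbit of Type $C_2$}

Take $\lambda=(a,b)$ with $a>2b>0$, $\mu=0$ and $\xi_\Phi=-e_2$. Six first steps extend to folded paths, each in one way.
$$
\begin{array}{c|c|c|c}
\nu&\eta&\nu'&e(\pi)\\ \hline
(b,a)&e_2&(b,-a/2)&2\\
(b,a)&e_2&(a-b,-b)&1\\
(b,a)&e_2\mp e_1&(\pm(a+b)/2,\,b)&1,\ 1\\
(a,b)&e_2&(b-a,-a)&1\\
(a,b)&e_2&(a,-b/2)&0
\end{array}
$$
The Poincar\'e polynomial is $1+4q+q^2$.

\end{document}
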